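\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\Wall{\mathbf{Wall}}
\def\PVI{\mathrm{P}_{\mathrm{VI}}}
\def\Per{\mathrm{Per}}
\def\RH{\mathrm{RH}}
\def\Tr{\mathrm{Tr}\,}
\def\supp{\mathrm{supp}\,}
\def\a{\alpha}
\def\ga{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\si{\sigma}
\def\th{\theta}
\def\oS{\overline{S}}
\def\pf{\noindent{\it Proof}. }
\def\qed{\hfill$\Box$\par\medskip}

\title{\bf A Short Proof of Chaos in Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
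\maketitle

\begin{abstract}
A short proof is given of the theorem of Iwasaki and Uehara that the
Poincar\'e return map of Painlev\'e VI along a non-elementary loop is chaotic.
Their exact formulas for the entropy and for the number of periodic solutions
are included. As in the original proof, the Riemann-Hilbert correspondence and
a general theorem of Bedford, Diller and Dujardin are taken as inputs. The rest
is reduced to two properties of the involutions of a cubic surface: they
compose as holomorphic maps once a point is removed, and each of them is the
involution of a double cover of the affine plane.
\end{abstract}

\section{Introduction} \label{sec:intro}

Analytic continuation of the solutions of the sixth Painlev\'e equation along a
loop in
\[
Z=\P^1-\{0,1,\infty\}
\]
defines a dynamical system on a complex surface. Iwasaki and Uehara \cite{IU1}
discovered that this system is chaotic for almost every loop, and they
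determined its entropy and the number of its periodic points. The purpose of
this paper is to prove these results by a much shorter argument.

The equation $\PVI(\k)$ depends on a point $\k$ of the space
\[
\K=\{\,(\k_0,\k_1,\k_2,\k_3,\k_4)\in\C^5 : 2\k_0+\k_1+\k_2+\k_3+\k_4=1\,\}.
\]
With $q_\nu=q-\nu$, it is the system $dq/dz=\partial H/\partial p$,
$dp/dz=-\partial H/\partial q$, where
\[
z(z-1)H=q_0q_1q_z\,p^2-\{\k_1q_1q_z+(\k_2-1)q_0q_1+\k_3q_0q_z\}\,p
+\k_0(\k_0+\k_4)\,q_z .
\]
Its meromorphic solution germs at $z\in Z$ form a smooth surface $M_z(\k)$, the
space of initial conditions \cite{IIS1,IIS2}. By the Painlev\'e property the
group $\pi_1(Z,z)$ acts on $M_z(\k)$. The automorphism $\ga_*$ induced by a
loop $\ga$ is its {\sl Poincar\'e return map}. We use the following terminology
of \cite{IU1}.

\begin{definition} \label{def:chaos}
An automorphism $f$ of a complex surface is {\sl chaotic} if it preserves a
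Borel probability measure $\mu$ with these properties:
\begin{enumerate}
\item[(C1)] the entropy $h_\mu(f)$ is positive;
\item[(C2)] $\mu$ is mixing;
\item[(C3)] the Lyapunov exponents satisfy $\chi_-<0<\chi_+$, and $\mu$ has
product structure with respect to local stable and unstable manifolds;
\item[(C4)] the saddle periodic points lying in $\supp\mu$ are dense in
$\supp\mu$.
\end{enumerate}
\end{definition}

\begin{definition} \label{def:elementary}
Let $\ga_1,\ga_2,\ga_3$ be the standard generators of $\pi_1(Z,z)$, which turn
once around $0,1,\infty$ and satisfy $\ga_1\ga_2\ga_3=1$. A loop is
{\sl elementary} if it is conjugate to a power of some $\ga_i$, and
{\sl non-elementary} if not. An {\sl eight-loop} is a conjugate of
$\ga_i\ga_j^{-1}$ with $i\ne j$.
\end{definition}

The solutions of period $N\ge1$ along $\ga$ form the fixed point set
$\Per_N(\ga;\k)$ of $\ga_*^N$. Throughout, the symbol $\#$ counts fixed points
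with multiplicity. This is the count made in \cite{IU1}, as is stated
explicitly in \cite{IU2}. Remark \ref{rem:mult} shows that the exact formula
requires it.

The proof in \cite{IU1} transports $\ga_*$ to a cubic surface, where it becomes
a product of the involutions studied by \`El'-Huti \cite{EH}. It finds their
action on cohomology from explicit equations of the $27$ lines, and checks that
pull-back is functorial for the birational maps involved. It then excludes
curves of periodic points and applies the Lefschetz formula to a graph which
meets the diagonal over a point of indeterminacy. Cantat and Loray \cite{CL}
later obtained the entropy for all parameters by a deformation to the Cayley
cubic, on which the maps come from $2\times2$ integer matrices. Cantat
\cite{Cantat} developed an analogy with H\'enon maps, starting from a normal
form for the germ at infinity. For the exact number of periodic solutions we
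know only the original argument and its extension to special parameters
\cite{IU2}.

We keep the outline of \cite{IU1} and its two general inputs, the
Riemann-Hilbert correspondence (Theorem \ref{thm:RH}) and the theorem of
Bedford, Diller and Dujardin (Theorem \ref{thm:BDD}). We do not simplify these
inputs, and we use no result proved in \cite{IU1}. The work that lies between
them and the conclusions, \S\S5--9 of that paper, is replaced by two
observations.

First, after one point is removed from the projective cubic, the maps can be
composed as holomorphic maps, and removing a point does not change $H^2$.
Functoriality is then automatic, and the periodic points are counted by the
ordinary Lefschetz-Hopf theorem. Secondly, the quotient of the affine cubic by
each involution is $\C^2$, where every curve has an equation. Hence the
involution acts as $-1$ on $H^2$ modulo the three lines at infinity. A loop is
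an even word in the involutions, so only these three lines matter. The
principle behind the second observation is classical; it governs the Geiser
involution, for example \cite{Dolgachev}. Together the two observations give
the entropy and the number of periodic points at once, without the other $24$
lines, a deformation or a normal form.

\section{Main Results} \label{sec:result}

Let $\Wall\subset\K$ be the set where one of $\k_1,\dots,\k_4$ is an integer or
one of the sums $\k_1\pm\k_2\pm\k_3\pm\k_4$ is an odd integer. Theorems
\ref{thm:chaos}, \ref{thm:per} and \ref{thm:algorithm} below contain Theorems
2.1, 2.2 and 2.8 of \cite{IU1}, in the numbering of the arXiv version. In all
three, $\k\in\K-\Wall$ and $\ga$ is a non-elementary loop.

\begin{theorem} \label{thm:chaos}
The map $\ga_*$ is chaotic with respect to a compactly supported measure
$\mu_\ga$ on $M_z(\k)$.
\end{theorem}

\begin{theorem} \label{thm:per}
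Every set $\Per_N(\ga;\k)$ is finite, and its size grows exponentially with $N$.
\end{theorem}

The entropy and the size of these sets can be read off from a word for $\ga$.
Let
\[
G=\langle\,\si_1,\si_2,\si_3 \mid \si_1^2=\si_2^2=\si_3^2=1\,\rangle .
\]
Reading indices modulo $3$, we identify $\pi_1(Z,z)$ with the subgroup of even
words in $G$ by $\ga_i\mapsto\si_i\si_{i+1}$. The six letters $\ga_i^{\pm1}$
become the six reduced words of length two. So the length of a loop in these
letters is half the length of its reduced word in $G$. A loop is {\sl minimal}
if it is shortest in its conjugacy class in $\pi_1(Z,z)$.

\begin{definition} \label{def:alpha}
On a vector space $V$ with basis $e_1,e_2,e_3$, define $s_1,s_2,s_3$ by
\begin{equation} \label{eqn:s}
s_i(e_i)=0, \qquad s_i(e_j)=e_i+e_j \quad (j\ne i).
\end{equation}
Let $\si_{i_1}\cdots\si_{i_n}$ be the reduced word of a minimal conjugate of
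$\ga$, and put
\[
\a(\ga)=\Tr(s_{i_n}\cdots s_{i_1}), \qquad
\l(\ga)=\tfrac12\bigl\{\a(\ga)+\sqrt{\a(\ga)^2-4}\,\bigr\}.
\]
\end{definition}

\begin{theorem} \label{thm:algorithm}
The integer $\a(\ga)$ is even and at least $6$, and it equals $6$ exactly when
$\ga$ is an eight-loop. Moreover:
\begin{enumerate}
\item $h_{\mu_\ga}(\ga_*)=\log\l(\ga)$;
\item $\#\Per_N(\ga;\k)=\l(\ga)^N+\l(\ga)^{-N}+4$ for all $N\ge1$, and the
number of distinct points of $\Per_N(\ga;\k)$ is asymptotic to $\l(\ga)^N$.
\end{enumerate}
\end{theorem}

\begin{example}
An eight-loop has $\l=3+2\sqrt2$. The Pochhammer loop
$\ga_1\ga_2^{-1}\ga_1^{-1}\ga_2$ has the word $(\si_1\si_2\si_3)^2$, which gives
$\a=18$ and $\l=9+4\sqrt5$.
\end{example}

The paper is arranged as follows. The problem is moved to a cubic surface in
\S\ref{sec:RH}. The two observations are made in \S\ref{sec:cubic} and
\S\ref{sec:cohomology}. They yield the invariant measure in
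\S\ref{sec:ergodic} and the number of periodic points in \S\ref{sec:periodic}.
The main theorems are deduced in \S\ref{sec:back}.

\section{Riemann-Hilbert Correspondence} \label{sec:RH}

From now on $\{i,j,k\}=\{1,2,3\}$. Put $a_i=2\cos\pi\k_i$,
$a_4=-2\cos\pi\k_4$ and
\[
\th_i=a_ia_4+a_ja_k, \qquad
\th_4=a_1a_2a_3a_4+a_1^2+a_2^2+a_3^2+a_4^2-4 .
\]
Let $S\subset\C^3$ be the surface
\[
x_1x_2x_3+x_1^2+x_2^2+x_3^2-\th_1x_1-\th_2x_2-\th_3x_3+\th_4=0 .
\]
This equation is monic and quadratic in $x_i$. We let $G$ act on $S$ by making
$\si_i$ exchange its two roots:
\[
\si_i : (x_i,x_j,x_k)\mapsto(\th_i-x_i-x_jx_k,\;x_j,\;x_k).
\]
Our first input is due to Inaba, Iwasaki and Saito \cite{IIS1,IIS2}; for the
formula see also \cite{Iwasaki}.

\begin{theorem} \label{thm:RH}
If $\k\in\K-\Wall$, then $S$ is smooth and there is a biholomorphism
$\RH:M_z(\k)\to S$. For $(i,j,k)$ in cyclic order, it conjugates $\ga_{i*}$ to
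the square of
\[
g_i:(x_i,x_j,x_k;\th_i,\th_j,\th_k,\th_4)\mapsto
(\th_j-x_j-x_kx_i,\,x_i,\,x_k;\,\th_j,\th_i,\th_k,\th_4).
\]
\end{theorem}

Call a word $\si_{i_1}\cdots\si_{i_n}$ {\sl admissible} if $n$ is even, all
three indices occur in it, and $i_{\nu-1}\ne i_\nu$ for $\nu=1,\dots,n$, where
$i_0=i_n$.

\begin{lemma} \label{lem:word}
The map $\RH$ conjugates $\ga_*$ to the action of the word of $\ga$. If $\ga$
is minimal and non-elementary, then its reduced word is admissible.
\end{lemma}

\pf We have $g_i=\tau\si_j$, where $\tau$ exchanges the indices $i$ and $j$ in
both $x$ and $\th$. Hence $g_i^2=(\tau\si_j\tau)\si_j=\si_i\si_j$, which gives
the first assertion. An even word in two of the letters represents a power of
some $\ga_i$, so all three letters occur in a non-elementary loop. If
$i_1=i_n$, conjugation by the even word $\si_{i_2}\si_{i_1}$ produces the
shorter word $\si_{i_3}\cdots\si_{i_{n-1}}\si_{i_2}$, contrary to minimality.
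\qed

In \S\S\ref{sec:cubic}--\ref{sec:periodic} we assume that $S$ is smooth and
that $f=\si_{i_1}\cdots\si_{i_n}$ is given by an admissible word.

\section{Dynamics on Punctured Cubic Surface} \label{sec:cubic}

In coordinates with $x_i=X_i/X_0$, the closure $\oS\subset\P^3$ of $S$ has the
equation
\begin{equation} \label{eqn:cubic}
X_0X_i^2+b_iX_i+X_0c_i=0,
\end{equation}
where
\[
b_i=X_jX_k-\th_iX_0^2, \qquad
c_i=X_j^2+X_k^2-X_0(\th_jX_j+\th_kX_k)+\th_4X_0^2 .
\]
The plane $X_0=0$ cuts out the triangle $L=L_1\cup L_2\cup L_3$, where
$L_i=\{X_0=X_i=0\}$. On $L$ the partial derivatives of the equation are
$X_1^2+X_2^2+X_3^2$, $X_2X_3$, $X_3X_1$, $X_1X_2$. They have no common zero, so
$\oS$ is smooth. Let $p_i$ be the vertex $L_j\cap L_k$, and put
$U_i=\oS-\{p_i\}$.

\begin{lemma} \label{lem:ext}
The involution $\si_i$ extends to a holomorphic map $U_i\to\oS-L_i$. It sends
$L_i$ to $p_i$, and it sends $L_j-\{p_i\}$ into $L_j$ for $j\ne i$.
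\end{lemma}

\pf The sum and the product of the roots of (\ref{eqn:cubic}) give two
expressions for the image of $[X_0:X_i:X_j:X_k]$, namely
\[
[X_0^2:-b_i-X_0X_i:X_0X_j:X_0X_k]=[X_0X_i:c_i:X_iX_j:X_iX_k].
\]
On $L_i-\{p_j,p_k\}$ the first is defined and equals $[0:-X_jX_k:0:0]=p_i$. On
$L_j-\{p_i\}$, where $X_0=X_j=0\ne X_k$, the second is defined and equals
$[0:X_k:0:X_i]$. This point lies on $L_j$ but not on $L_i$, and it is $p_i$
when $X=p_k$. The same holds with $j$ and $k$ exchanged, and these three sets
cover $L-\{p_i\}$. \qed

Since $p_j\in L_i$, we have $\si_i(U_i)\subset U_j$ for $j\ne i$. Therefore $f$
is the composite of the holomorphic maps
\begin{equation} \label{eqn:chain}
U_{i_n}\xrightarrow{\ \si_{i_n}\ }U_{i_{n-1}}\longrightarrow\cdots
\longrightarrow U_{i_1}\xrightarrow{\ \si_{i_1}\ }U_{i_n}.
\end{equation}
Put $p_+=p_{i_1}$ and $p_-=p_{i_n}$; these points are distinct. The reversed
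word is admissible too, so $f^{-1}$ extends in the same way to a holomorphic
self-map of $\oS-\{p_+\}$. The next lemma describes a picture familiar from
H\'enon maps; compare \cite[\S9]{IU1} and \cite[\S3]{Cantat}.

\begin{lemma} \label{lem:trap}
\begin{enumerate}
\item The map $f^{\pm1}$ sends $L-\{p_\mp\}$ to $p_\pm$, and its differential
at the fixed point $p_\pm$ is zero.
\item There is an open ball $B_-$ around $p_-$ such that $Y=\oS-B_-$ contains
$p_+$ and is mapped by $f$ into its own interior.
\item There is a compact set $\Lambda\subset S\cap Y$ such that the orbit of
each point of $S-\Lambda$ tends to infinity in forward or backward time.
\end{enumerate}
\end{lemma}

\pf Follow a point of $L_j-\{p_-\}$ through (\ref{eqn:chain}). It stays on
$L_j$ until the letter $\si_j$ is first applied, and then goes to $p_j$. Each
later letter $\si_l$ differs from the one applied before it, so it finds the
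point on $L_l$ and sends it to $p_l$. The point thus ends at $p_+$. In
particular $f$ is constant on two transverse lines through $p_+$, and so its
differential there vanishes. The same argument applies to $f^{-1}$. This proves
(1).

By (1) there are open coordinate balls $B_\pm$ centered at $p_\pm$, with
disjoint closures, such that $f^{\pm1}$ at least halves the distance to the
center on $\overline{B}_\pm$. Now $f(Y\cap L)=\{p_+\}$ misses $\overline{B}_-$,
and if $x\in S$ and $f(x)\in\overline{B}_-$, then $x\in B_-$. This proves (2).
Finally, the union of $B_-$ and $\{x\in\oS-\{p_-\}:f(x)\in B_+\}$ is an open
set containing $L$. Its complement $\Lambda$ satisfies (3). \qed

\section{Action on Cohomology} \label{sec:cohomology}

A smooth cubic surface is the blow-up of $\P^2$ at six points \cite{GH}. So
$\oS$ is rational, its Betti numbers are $1,0,7,0,1$, and
$H^2=H^2(\oS,\C)=H^{1,1}(\oS)$ is spanned by classes of curves. The lines $L_i$
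have self-intersection $-1$ and meet one another once. Their intersection
matrix has determinant $4$, so they are independent in $H^2$. We identify their
span with $V$ by $e_i=L_i$.

Removing a point from a four-manifold does not change its second cohomology.
Hence the holomorphic maps in (\ref{eqn:chain}) induce endomorphisms of $H^2$,
and ordinary functoriality gives
\begin{equation} \label{eqn:functor}
f^*=\si_{i_n}^*\cdots\si_{i_1}^*, \qquad (f^N)^*=(f^*)^N .
\end{equation}
These are also the pull-backs in the sense of birational maps, since the two
notions agree away from the removed point.

\begin{lemma} \label{lem:action}
The operator $\si_i^*$ preserves $V$. It acts as $s_i$ on $V$ and as $-1$ on
$H^2/V$.
\end{lemma}

\pf The image of $\si_i$ misses $L_i$, so $\si_i^*L_i=0$. By (\ref{eqn:cubic}),
\[
x_k=X_k/X_0=-c_k/(X_0X_k+b_k)
\]
on $\oS$, and the last expression is $-(X_i^2+X_j^2)/X_iX_j$ on $L_k$. Thus
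$x_k$ is a holomorphic map $\oS\to\P^1$, with fiber $L_i+L_j$ over $\infty$. As
$x_k\circ\si_i=x_k$, the operator $\si_i^*$ fixes $L_i+L_j$. These are the
rules (\ref{eqn:s}).

The projection $(x_j,x_k):S\to\C^2$ is a finite map whose fibers are the orbits
of $\si_i$. Let $D\not\subset L$ be an irreducible curve on $\oS$, and let
$g(x_j,x_k)=0$ be an equation of the projection of $D\cap S$. The divisor of
$g$ on $S$ is $\si_i$-invariant and has support $D\cup\si_iD$. So it is a
positive rational multiple of $D+\si_iD$. The divisor of $g$ on $\oS$ has class
zero, and its other components are lines $L_l$. Hence $D+\si_i^*D\in V$. \qed

\begin{lemma} \label{lem:spectrum}
The number $\a=\Tr(s_{i_n}\cdots s_{i_1})$ is even and at least $6$, and $\a=6$
if and only if $n=4$. The eigenvalues of $f^*$ on $H^2$ are
\[
\l,\quad \l^{-1},\quad 0,\quad 1,\ 1,\ 1,\ 1, \qquad\text{where}\quad
\l=\tfrac12\bigl(\a+\sqrt{\a^2-4}\,\bigr).
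\]
\end{lemma}

\pf In the basis $v_i=e_j+e_k$ of $V$, the map $s_i$ fixes $v_j$ and $v_k$ and
sends $v_i$ to $v_j+v_k$. Its image is the plane $W_i$ with ordered basis
$(v_{i+1},v_{i-1})$. The maps $s_{i+1}:W_i\to W_{i+1}$ and
$s_{i-1}:W_i\to W_{i-1}$ have the matrices
\[
P=\begin{pmatrix}1&1\\1&0\end{pmatrix} \qquad\text{and}\qquad
Q=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
Write $i_\nu\equiv i_{\nu-1}+\epsilon_\nu \pmod 3$ with $\epsilon_\nu=\pm1$, so
that $\sum\epsilon_\nu$ is divisible by $3$. The map $s_{i_n}\cdots s_{i_1}$
sends $V$ into $W_{i_n}$ and acts on this plane by $A=A_n\cdots A_1$, where
$A_\nu$ is $P$ if $\epsilon_\nu=1$ and $Q$ otherwise. Thus $\Tr A=\a$, and
$\det A=1$ because $n$ is even. For the same reason $f^*$ is the identity on
the four-dimensional space $H^2/V$, by (\ref{eqn:functor}) and Lemma
\ref{lem:action}. This gives the eigenvalues.

Modulo $2$ we have $PQ\equiv P^3\equiv I$. Hence $A\equiv I$, and $\a$ is even.
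Next, each of
\[
P^2=\begin{pmatrix}2&1\\1&1\end{pmatrix},\quad
Q^2=\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad
PQ=\begin{pmatrix}1&2\\0&1\end{pmatrix},\quad
QP=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
has the form $I+E$, where the entries of $E$ are nonnegative with sum at least
$2$. Since three indices occur, $n\ge4$ and the signs $\epsilon_\nu$ do not
alternate. After a cyclic permutation of its factors, $A$ therefore becomes
$R(I+E_1)\cdots(I+E_{n/2-1})$ with $R=P^2$ or $Q^2$. All entries of $R$ are at
least $1$, so
\[
\a\ \ge\ \Tr R+\sum_l\Tr(RE_l)\ \ge\ 3+2(n/2-1)\ =\ n+1 .
\]
Being even, $\a$ is at least $6$, and equality forces $n=4$. If $n=4$, then
$\sum\epsilon_\nu=0$ and $\a=\Tr(P^2Q^2)=6$. \qed

\section{Invariant Measure} \label{sec:ergodic}

Our second input concerns an arbitrary birational map $\varphi$ of a smooth
projective rational surface $\Sigma$. Let $I(\varphi)$ be its indeterminacy set
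and $\rho$ the spectral radius of $\varphi^*$ on $H^{1,1}(\Sigma)$.

\begin{theorem} \label{thm:BDD}
Suppose that $\rho>1$, that
$\varphi^{-m}I(\varphi)\cap\varphi^NI(\varphi^{-1})=\emptyset$ for all
$m,N\ge0$, and that
\[
\sum_{N\ge0}\rho^{-N}\log\mathrm{dist}
\bigl(\varphi^NI(\varphi^{-1}),I(\varphi)\bigr)>-\infty .
\]
Then $\varphi$ has an invariant Borel probability measure $\mu$ such that:
\begin{enumerate}
\item $\mu$ gives no mass to algebraic curves, is mixing, and has Lyapunov
exponents $\chi_-<0<\chi_+$;
\item $h_\mu(\varphi)=\log\rho$, and $\mu$ has product structure with respect
to local stable and unstable manifolds;
\item there are sets $\mathcal{P}_N\subset\supp\mu$ of saddle points of period
$N$ such that $\rho^{-N}\sum_{x\in\mathcal{P}_N}\delta_x\to\mu$; in particular
$\mathcal{P}_N$ has $(1+o(1))\rho^N$ elements.
\end{enumerate}
\end{theorem}

Part (1) is the main theorem of Bedford and Diller \cite{BD}. Parts (2) and (3)
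are due to Dujardin \cite[Theorems 1 and 2]{Dujardin}; see also the
introduction of \cite{DDG} for this form of (3).

\begin{theorem} \label{thm:measure}
The map $f:S\to S$ is chaotic with respect to a compactly supported measure of
entropy $\log\l$. It has at least $(1+o(1))\l^N$ distinct points of period $N$.
\end{theorem}

\pf We apply Theorem \ref{thm:BDD} to $f$ on $\oS$. Lemma \ref{lem:spectrum}
gives $\rho=\l>1$. By (\ref{eqn:chain}) and Lemma \ref{lem:trap}, the set
$I(f^{-1})=\{p_+\}$ is fixed by $f$, and $I(f)=\{p_-\}$ is fixed by $f^{-1}$.
Since $p_+\ne p_-$, the other two hypotheses hold. The resulting measure $\mu$
gives no mass to $L$, so it is an invariant measure on $S$. Almost every point
is recurrent in both time directions, and hence $\supp\mu\subset\Lambda$.
Conditions (C1)--(C3) are contained in (1) and (2). Condition (C4) and the last
assertion follow from (3). \qed

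\section{Counting Periodic Points} \label{sec:periodic}

We use the Lefschetz-Hopf theorem in its classical form \cite[Chapter
VII]{Dold}. If a continuous self-map of a compact manifold with boundary has
finitely many fixed points, all in the interior, then the sum of their indices
is the alternating sum of its traces on cohomology. The index of an isolated
fixed point of a holomorphic map is its multiplicity \cite{GH}.

\begin{theorem} \label{thm:count}
For each $N\ge1$ the fixed point set $\Per_N(f)$ of $f^N$ in $S$ is finite, and
\[
\#\Per_N(f)=\l^N+\l^{-N}+4 .
\]
\end{theorem}

\pf The set $\Per_N(f)$ is algebraic in $\C^3$ and is contained in the compact
set $\Lambda$, so it is finite. By Lemma \ref{lem:trap}, $f^N$ maps the compact
manifold $Y$ into its interior. Its fixed points in $Y$ are those of
$\Per_N(f)$ together with $p_+$. The last has index $1$, because the
differential vanishes there.

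Now $Y$ is $\oS$ with a ball removed, a deformation retract of $\oS-\{p_-\}$.
Its only nonzero cohomology groups are $H^0(Y)=\C$ and $H^2(Y)=H^2$. The
Lefschetz-Hopf theorem and Lemma \ref{lem:spectrum} give
\[
\#\Per_N(f)+1=1+\Tr(f^*)^N=1+\l^N+\l^{-N}+4,
\]
as required. \qed

\begin{remark} \label{rem:mult}
Multiple fixed points do occur off $\Wall$. Take $\k_1=\k_2=\k_3=1/2$ and
$\cos\pi\k_4=-\sqrt2$, so that $\k_4$ is not real and $\th=(0,0,0,4)$. The
eight-loop $\ga_1\ga_2^{-1}$ acts by $f=\si_1\si_2\si_3\si_2$, and
$\#\Per_1(f)=10$. Since $\si_1$ changes only $x_1$, while $\si_2\si_3\si_2$
preserves $x_1$, a fixed point of $f$ is fixed by both. This gives
\[
2x_1=-x_2x_3, \qquad x_3(x_2^2x_3^2-2x_2^2-8)=0, \qquad
x_2^2x_3^2=4x_2^2+4x_3^2+16,
\]
the last being the equation of $S$. The only solutions are the two points
$(0,\pm2\sqrt{-1},0)$.
\end{remark}

\section{Return to Painlev\'e VI} \label{sec:back}

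Conjugate loops have conjugate return maps, so we may assume that $\ga$ is
minimal. By Lemma \ref{lem:word}, $\RH$ conjugates $\ga_*$ to a map $f$ given
by an admissible word, and $\a(\ga)=\a$, $\l(\ga)=\l$.

\medskip\noindent
{\bf Proof of Theorems \ref{thm:chaos} and \ref{thm:per}.}
Let $\mu_\ga$ be the pull-back by $\RH$ of the measure in Theorem
\ref{thm:measure}. Its support is compact, so its Lyapunov exponents do not
depend on the choice of a metric. Hence the biholomorphism $\RH$ preserves
conditions (C1)--(C4) and the entropy. It also maps $\Per_N(\ga;\k)$ onto
$\Per_N(f)$ and preserves multiplicities. Theorems \ref{thm:measure} and
\ref{thm:count} now give both statements. \qed

\noindent
{\bf Proof of Theorem \ref{thm:algorithm}.}
The same two theorems give assertion (1) and the formula in (2). The number of
distinct periodic points lies between the lower bound of Theorem
\ref{thm:measure} and $\#\Per_N(f)$, so it is asymptotic to $\l^N$.

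By Lemma \ref{lem:spectrum}, $\a(\ga)$ is even and at least $6$, with equality
exactly when $n=4$. In that case $\ga$ is a product of two letters
$\ga_i^{\pm1}$. Such a product is elementary if the two indices agree. It is
also elementary if the two exponents agree, because $\ga_i\ga_j$ is conjugate
to $\ga_k^{-1}$. So $\ga$ is an eight-loop. Conversely, a minimal conjugate of
an eight-loop has $n\le4$, and admissibility gives $n=4$. \qed

\begin{thebibliography}{99}

\bibitem{BD} E.~Bedford and J.~Diller,
{\it Energy and invariant measures for birational surface maps},
Duke Math. J. {\bf 128} (2005), 331--368.

\bibitem{Cantat} S.~Cantat,
{\it Bers and H\'enon, Painlev\'e and Schr\"odinger},
Duke Math. J. {\bf 149} (2009), 411--460; arXiv:0711.1727.

\bibitem{CL} S.~Cantat and F.~Loray,
{\it Holomorphic dynamics, Painlev\'e VI equation and character varieties},
arXiv:0711.1579.

\bibitem{DDG} J.~Diller, R.~Dujardin and V.~Guedj,
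{\it Dynamics of meromorphic maps with small topological degree III: geometric
currents and ergodic theory},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 43} (2010), 235--278.

\bibitem{Dold} A.~Dold,
{\it Lectures on algebraic topology}, Springer, 1972.

\bibitem{Dolgachev} I.~V.~Dolgachev,
{\it Classical algebraic geometry: a modern view},
Cambridge Univ. Press, 2012.

\bibitem{Dujardin} R.~Dujardin,
{\it Laminar currents and birational dynamics},
Duke Math. J. {\bf 131} (2006), 219--247; arXiv:math/0409557.

\bibitem{EH} M.~H.~\`El'-Huti,
{\it Cubic surfaces of Markov type},
Mat. Sb. {\bf 93} (1974), 331--346.

\bibitem{GH} P.~Griffiths and J.~Harris,
{\it Principles of algebraic geometry}, Wiley, 1978.

\bibitem{IIS1} M.~Inaba, K.~Iwasaki and M.-H.~Saito,
{\it Dynamics of the sixth Painlev\'e equation},
Th\'eories asymptotiques et \'equations de Painlev\'e,
S\'emin. Congr. {\bf 14} (2006), 103--167.

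\bibitem{IIS2} M.~Inaba, K.~Iwasaki and M.-H.~Saito,
{\it Moduli of stable parabolic connections, Riemann-Hilbert correspondence and
geometry of Painlev\'e equation of type VI, Part I},
Publ. Res. Inst. Math. Sci. {\bf 42} (2006), 987--1089.

\bibitem{Iwasaki} K.~Iwasaki,
{\it An area-preserving action of the modular group on cubic surfaces and the
Painlev\'e VI equation},
Comm. Math. Phys. {\bf 242} (2003), 185--219.

\bibitem{IU1} K.~Iwasaki and T.~Uehara,
{\it An ergodic study of Painlev\'e VI},
Math. Ann. {\bf 338} (2007), 295--345; arXiv:math/0604582.

\bibitem{IU2} K.~Iwasaki and T.~Uehara,
{\it Singular cubic surfaces and the dynamics of Painlev\'e VI},
arXiv:0909.5269.

\end{thebibliography}
\end{document}
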